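\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Xu}{\mathcal{X}_u(M)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mor}{\underset{\mathrm{Morita}}{\sim}}
\DeclareMathOperator{\Nrd}{Nrd}
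\DeclareMathOperator{\val}{val}

\title{Chambers and crossed products for $C^\ast$-blocks of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Afgoustidis and Aubert extended Wassermann's description of the reduced
$C^\ast$-algebra of a real reductive group to those blocks of a $p$-adic group
which have a good fixed point. We give a short proof of their theorem, the same
for all local fields of characteristic zero: we restrict the Fourier transform
to one chamber of an affine reflection group, take a barycentre, and write down
one bimodule. The original proof treats the intertwining operators as defined
over the orbit of discrete series, and we work under the same convention. We
justify that convention for classical groups, show by an example that the
statement is false without it, and prove a modified statement which does not
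need it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Blocks and $R$-groups}
Let $G$ be the group of points of a connected reductive group over a local field
$F$ of characteristic zero. Let $M$ be a Levi factor of a parabolic subgroup
$P$, and $\sigma$ a discrete series representation of $M$. The twists of
$\sigma$ by the group $\Xu$ of unitary unramified characters form, up to
equivalence, an orbit $\cO$. To the conjugacy class $\Theta$ of $(M,\cO)$
corresponds a direct summand $C^\ast_r(G;\Theta)$ of the reduced
$C^\ast$-algebra, called a \emph{block}. Its irreducible representations are the
constituents of the induced representations $\cI_P(\tau)$, $\tau\in\cO$.

Write $W_\Theta$ and $W_\tau$ for the stabilizers of $\cO$ and of $\tau$ in
$N_G(M)/M$. Each $w\in W_\tau$ gives a unitary self-intertwining operator
$\cA(w,\tau)$ of $\cI_P(\tau)$, with $\cA(1,\tau)=1$. Those $w$ for which it is
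scalar form a normal subgroup $W'_\tau$, and $W_\tau=W'_\tau\rtimes R_\tau$,
where $R_\tau$ is the Knapp--Stein $R$-group. The relation
\[
\cA(rr',\sigma)=\eta_\sigma(r,r')\,\cA(r,\sigma)\,\cA(r',\sigma)
\]
defines a $2$-cocycle $\eta_\sigma$ of $R_\sigma$.

If a finite group $\Gamma$ with a normalized $2$-cocycle $\eta$ acts on a space
$Y$, the twisted crossed product $\cC_0(Y)\rtimes_\eta\Gamma$ consists of the
sums $\sum_{a\in\Gamma}\phi_a\delta_a$ with $\phi_a\in\cC_0(Y)$. The $\delta_a$
are unitaries which implement the action, and
$\delta_a\delta_b=\eta(a,b)\delta_{ab}$. One can also describe this algebra
through a central extension. Let
$1\to Z_\sigma\to\widetilde R_\sigma\to R_\sigma\to1$ be a finite central
extension on which $\eta_\sigma(a,b)=\xi(ab)/\xi(a)\xi(b)$, and put
$\widetilde p=|Z_\sigma|^{-1}\sum_{z\in Z_\sigma}\xi(z)^{-1}z$. Sending
$\delta_r$ to $\xi(\tilde r)^{-1}\widetilde p\,\tilde r$, for any lift
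$\tilde r$ of $r$, identifies $\cC_0(Y)\rtimes_{\eta_\sigma}R_\sigma$ with
$\widetilde p\,[\cC_0(Y)\rtimes\widetilde R_\sigma]$.

\subsection*{The theorem of Wassermann and Afgoustidis--Aubert}
Our subject is the strong Morita equivalence
\begin{equation}\label{formula}
C^\ast_r(G;\Theta)\ \Mor\
\widetilde p\,\bigl[\cC_0(\cO/W'_\sigma)\rtimes\widetilde R_\sigma\bigr]
\ =\ \cC_0(\cO/W'_\sigma)\rtimes_{\eta_\sigma}R_\sigma .
\end{equation}
For real groups, where $\eta_\sigma$ splits, it is due to Wassermann
\cite{Was}. The main theorem of Afgoustidis and Aubert
\cite[Theorem~1.4]{AA} asserts it over any $F$ under two hypotheses.

\begin{assu}\label{fixed}
The point $\sigma\in\cO$ is fixed by $W_\Theta$.
\end{assu}

\begin{assu}\label{good}
For all $\tau\in\cO$: (a) $W'_\tau\subset W'_\sigma$, and (b) $R_\tau$ is
isomorphic to a subgroup of $R_\sigma$.
\end{assu}

The statement comes with a convention. Induced representations and intertwining
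operators are functions of a character $\chi\in\Xu$, whereas $\cO$ is the
quotient of $\Xu$ by the finite group of $\chi$ such that
$\sigma\otimes\chi\simeq\sigma$. In \cite[\S\S5.1--5.2]{AA} they are regarded as
functions on $\cO$. Thus the induced representations form a Hilbert bundle over
$\cO$, on which the intertwining operators give a projective action of
$W_\Theta$ with a constant multiplier. When this can be arranged we say that
\emph{the operators descend to $\cO$} (Definition~\ref{descend}).

\subsection*{Previous proofs}
The proof in \cite{AA} follows Plymen and Leung \cite{PL} and uses ideas of
Opdam and Solleveld \cite{OS}. It constructs compatible central extensions of
all the groups $W_\tau$ and compares their representations. A first Morita
equivalence then replaces the intertwining operators by their values at
$\sigma$. A second one, obtained from Takai duality or from a Stone--Weierstrass
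argument, leads to the crossed product. For real groups, Clare, Higson, Song and
Tang \cite{CHST} have a shorter proof. It relies on the equivariant
contractibility of $\cO$, which is lost in the $p$-adic case.

The closest work is that of Clare and Crisp \cite{CC}. They develop twisted
equivariant Hilbert modules, classify the irreducible representations of a
twisted crossed product by Mackey's method, and so identify an ideal of it which
is Morita equivalent to the block. In \cite[\S2.6]{CC} they derive equivalences
of the form \eqref{formula} by applying this theory twice. They also describe
\emph{every} $p$-adic block as a twisted crossed product, after blowing up $\Xu$
along the zeros of the Plancherel density so that the stabilizers become
$R$-groups.

\subsection*{Our results}
Part~\ref{one} proves the following theorem. Assertion (i) is the theorem of
\cite{AA}, with its convention made explicit.

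\begin{theo}\label{main}
Let $F$ be a local field of characteristic zero, and let $\sigma$ satisfy
Assumptions \ref{fixed} and~\ref{good}.
\begin{enumerate}[\rm(i)]
\item If the operators descend to $\cO$, then \eqref{formula} holds.
\item Whether or not they descend, there are a Galois covering
$Y\to\cO/W'_\sigma$ with finite abelian group $S$, and a $2$-cocycle $\eta$, such
that $C^\ast_r(G;\Theta)$ is Morita equivalent to
$\cC_0(Y)\rtimes_\eta(S\rtimes R_\sigma)$.
\end{enumerate}
\end{theo}

The proof has three steps. On the universal cover of $\cO$, the scalar
intertwining operators generate an affine reflection group, so the block is an
algebra of functions on one closed chamber $C$. Next, a barycentre argument
turns Assumption~\ref{good} into the statement that $\cO/W'_\sigma$ is the
quotient of $C$ by a \emph{free} action. Finally, the operators which remain at
any point of $C$ are linearly independent, and this makes the obvious bimodule
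full. We never replace the operators by constant ones, and we need neither the
spectrum nor the ideals of a crossed product.

Cutting along the walls to remove the scalar operators is the idea of Clare and
Crisp. Here it takes the form of restriction to a fundamental domain, so that no
blow-up has to be constructed, and the convexity of that domain gives the second
step (Lemma~\ref{free}). For unramified principal series, the use of alcoves to
study $R$-groups is known; see \cite{KP,Mis}. Lemma~\ref{full} is a version, for
operators which vary with the point, of \cite[Proposition~5.1]{AA} and of a
lemma in \cite[\S2]{CHST}. From representation theory we quote only the
normalization of intertwining operators, the Plancherel theorem and the
Knapp--Stein--Silberger theorem, all of which are also inputs to \cite{AA}.

\subsection*{On descent}
Part~\ref{two} is not needed for Theorem~\ref{main}. It examines the convention.

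\begin{theo}\label{scope}
\begin{enumerate}[\rm(i)]
\item Under Assumption~\ref{fixed}, the operators descend to $\cO$ if $F$ is
archimedean, if $\sigma$ has no nontrivial unramified self-twist, or if $G$ is a
quasi-split symplectic, special orthogonal or unitary group.
\item There is a block of a reductive group over $\mathbb{Q}_3$ which satisfies
Assumptions \ref{fixed} and~\ref{good}, and for which \eqref{formula} is false.
\end{enumerate}
\end{theo}

So Theorem~\ref{main}(i) covers the real groups and all the classical $p$-adic
groups studied in \cite{AA}. On the other hand, \cite[Theorem~1.4]{AA} is false
if it is read without the convention of its proof. In that generality,
Theorem~\ref{main}(ii) is our substitute for it.

\part{The crossed-product theorem}\label{one}

\section{Intertwining operators on the universal cover of the orbit}\label{ops}

This section fixes notation and recalls standard results. Assumptions
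\ref{fixed} and~\ref{good} are not used before \S\ref{bary}.

\subsection{The affine group}
Let $V$ be the Lie algebra of $\Xu$ and $v\mapsto\chi_v$ the exponential map.
Put $\sigma_v=\sigma\otimes\chi_v$ and
\[
L_0=\{v\in V:\chi_v=1\}\ \subset\ L=\{v\in V:\sigma_v\simeq\sigma\}.
\]
These groups are zero if $F$ is archimedean, and are full lattices otherwise. We
have $\cO=V/L$. The group $W_\Theta$ acts faithfully and linearly on $V$, and we
fix an invariant inner product. Let $\cW$ be the group of affine maps
\[
g\colon v\mapsto\ell+wv,\qquad w\in W_\Theta,\quad \ell\in V,\quad
{}^w\sigma\simeq\sigma_\ell .
\]
It is an extension of $W_\Theta$ by $L$, and it acts properly on $V$ by
isometries. Taking the linear part $w$ identifies the stabilizer $\cW_v$ with
$W_{\sigma_v}$.

\subsection{The cocycle relation}
Let $K$ be a maximal compact subgroup in good position relative to $M$, special
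if $F$ is $p$-adic. In the compact picture, all the $\cI_P(\sigma_v)$ act on one
Hilbert space $\cH$. They have the same restriction to $K$, with finite
multiplicities.

For $n\in N_G(M)\cap K$ and $\tau$ in the discrete series of $M$, let
$\cR(n,\tau)\colon\cI_P(\tau)\to\cI_P({}^n\tau)$ be the normalized intertwining
operator from $P$ to $n^{-1}Pn$, followed by translation by $n$. By
\cite[Theorem~2.1]{Art89}, these operators are unitary, strongly continuous
under unitary unramified twists of $\tau$, and natural with respect to
isomorphisms of $\tau$, and they satisfy
\begin{equation}\label{arthur}
\cR(nn',\tau)=\cR(n,{}^{n'}\tau)\,\cR(n',\tau),\qquad
\cR(m,\tau)=\cI_P\bigl(\tau(m)^{-1}\bigr)\quad(m\in M\cap K).
\end{equation}

For $g\in\cW$, choose a representative $n_g\in K$ of its linear part and a
unitary isomorphism $T_g\colon{}^{n_g}\sigma\to\sigma_{g(0)}$, with $n_1=1$ and
$T_1=1$. Define
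\[
u(g,v)=\cI_P(T_g)\,\cR(n_g,\sigma_v)\colon\
\cI_P(\sigma_v)\longrightarrow\cI_P(\sigma_{gv}).
\]
Write $n_gn_h=n_{gh}m$ with $m\in M\cap K$. Since $\chi_v(m)=1$, naturality and
\eqref{arthur} give
\begin{equation}\label{product}
u(g,hv)\,u(h,v)=\cI_P\bigl(T_gT_h\,\sigma(m)^{-1}\bigr)\,\cR(n_{gh},\sigma_v).
\end{equation}
By Schur's lemma, $T_{gh}=\eta(g,h)\,T_gT_h\,\sigma(m)^{-1}$ for a scalar
$\eta(g,h)$. Hence
\begin{equation}\label{cocycle}
u(gh,v)=\eta(g,h)\,u(g,hv)\,u(h,v),\qquad u(1,v)=1 .
\end{equation}

\begin{defi}\label{descend}
The operators \emph{descend to $\cO$} if, after multiplying each $u(g,\cdot)$ by
a continuous function of modulus one, \eqref{cocycle} holds with scalars
$\eta(g,h)$ which depend only on the linear parts of $g$ and $h$.
\end{defi}

This says that $(V\times\cH)/L$ is a Hilbert bundle over $\cO$ with a projective
action of $W_\Theta$. Everything below applies equally to the rescaled
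operators. We can always choose $n_g$ and $T_g$ to depend only on $gL_0$, and
then $\eta$ comes from $\cW/L_0$. In particular the operators descend when
$L=L_0$, which gives the first two cases of Theorem~\ref{scope}(i).

\subsection{Two classical theorems}
Suppose a subgroup $\mathcal G\subset\cW$ preserves a closed set $X\subset V$.
An \emph{$\eta$-family} is a family of unitary operators $u(g,v)$ on a Hilbert
space, for $g\in\mathcal G$ and $v\in X$, which is strongly continuous in $v$
and satisfies \eqref{cocycle}. Given $\eta$-families $u$ on $\cH$ and $u'$ on
$\cH'$, let $\cF_{\mathcal G}(X;u,u')$ be the space of norm-continuous maps $f$
from $X$ to the compact operators $\mathfrak K(\cH,\cH')$ such that
\[
f(gv)=u'(g,v)\,f(v)\,u(g,v)^{-1}
\qquad\text{and}\qquad \|f(\cdot)\|\in\cC_0(X/\mathcal G).
\]
For $u=u'$ it is a $C^\ast$-algebra, which we denote by $\cF_{\mathcal G}(X;u)$.

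\begin{theo}[Plancherel theorem]\label{planch}
The representations $\cI_P(\sigma_v)$, $v\in V$, define an isomorphism
$C^\ast_r(G;\Theta)\simeq\cF_\cW(V;u)$.
\end{theo}

See \cite[Theorem~2.5]{Ply} and \cite[\S\S VI--VIII]{Wal} for $p$-adic groups,
and \cite[Theorem~6.8]{CCH} for real groups. We have only pulled the functions
back to $V$.

\begin{theo}[Knapp--Stein, Silberger]\label{ks}
Let $v\in V$. The group $W'_{\sigma_v}$ of those $g\in\cW_v$ for which $u(g,v)$
is scalar is generated by reflections. As $g$ runs through representatives of
$\cW_v/W'_{\sigma_v}\simeq R_{\sigma_v}$, the operators $u(g,v)$ are linearly
independent.
\end{theo}

See \cite[\S13]{KS}, \cite{Sil} and \cite[\S2]{Art93}.

\section{$R$-groups and chambers}

\subsection{Walls}\label{walls}
Call the fixed hyperplane of a reflection $s\in\cW$ a \emph{wall} if $u(s,v)$ is
scalar at some point $v$ of that hyperplane. It is then the same scalar at every
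point of the hyperplane, by an argument of Knapp and Stein \cite[\S14]{KS}.
Indeed, \eqref{cocycle} shows that a fixed multiple of $u(s,v)$ is an
involution there. Its trace on each $K$-isotypic subspace is an integer and is
continuous in $v$, hence constant.

The set of walls is $\cW$-stable, so the reflections in walls generate a normal
subgroup $\cW'$ of $\cW$. Fix a closed chamber $C$ containing $0$, and let
$\Omega$ be its stabilizer in $\cW$. (If there are no walls, $C=V$.) We use the
basic facts on groups generated by reflections and acting properly
\cite[Ch.~V, \S3]{Bou}. The closed chambers are convex and form a locally finite
cover of $V$; the group $\cW'$ permutes them simply transitively; each
$\cW'$-orbit meets $C$ exactly once; and $\cW'_v$ is generated by the
reflections in the walls through $v$. In particular
\[
\cW=\cW'\rtimes\Omega,\qquad C\simeq V/\cW',\qquad C/\Omega\simeq V/\cW .
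\]

\subsection{Restriction to the chamber}

\begin{lemm}\label{chamber}
\begin{enumerate}[\rm(i)]
\item For $v\in V$, we have $\cW'_v=W'_{\sigma_v}$.
\item For $v\in C$, the map $\Omega_v\to\cW_v/\cW'_v\simeq R_{\sigma_v}$ is
bijective, and the operators $u(g,v)$, $g\in\Omega_v$, are linearly independent.
\item Restriction to $C$ is an isomorphism $\cF_\cW(V;u)\simeq\cF_\Omega(C;u)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By Theorem~\ref{ks} and \S\ref{walls}, both groups are generated by the
reflections in the walls through $v$.

(ii) Suppose $g\omega$ fixes $v$, with $g\in\cW'$ and $\omega\in\Omega$. Then
$v$ and $\omega v$ lie in $C$ and in the same $\cW'$-orbit, so they are equal.
Thus $\cW_v=\cW'_v\rtimes\Omega_v$, and Theorem~\ref{ks} applies.

(iii) The inverse extends $f$ by $f(gv)=u(g,v)f(v)u(g,v)^{-1}$, for $g\in\cW'$
and $v\in C$. This is well defined because $\cW'_v$ acts by scalars. It is
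continuous because the cover by chambers is locally finite, and
$\cW$-equivariant because $\Omega$ normalizes $\cW'$.
\end{proof}

\subsection{Good fixed points and free actions}\label{bary}
Under Assumption~\ref{fixed} we have $\cW=L\rtimes W_\sigma$. Let
$q\colon\cW\to W_\sigma/W'_\sigma=R_\sigma$ be the projection, and put
$N=\Omega\cap\ker q$. Lemma~\ref{chamber}(ii) at $v=0$ gives
$\Omega=N\rtimes\Omega_0$, with $\Omega_0\simeq R_\sigma$.

\begin{lemm}\label{free}
Under Assumptions \ref{fixed} and~\ref{good}, the group $N$ is abelian and acts
freely on $C$, and there is an $R_\sigma$-equivariant homeomorphism
$C/N\simeq\cO/W'_\sigma$.
\end{lemm}

\begin{proof}
Lemma~\ref{chamber}(i) and Assumption~\ref{good}(a) give
\[
W'_\sigma\ \subset\ \cW'\ \subset\ L\rtimes W'_\sigma=\ker q .
\]
By the second inclusion, $\ker q=\cW'\rtimes N$. Hence
$C/N\simeq V/\ker q=\cO/W'_\sigma$, equivariantly. By the first,
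$N\simeq\ker q/\cW'$ is a quotient of $L$. So $N$ is abelian, and its torsion
subgroup $N_{\rm tor}$ is finite.

The finite group $N_{\rm tor}\rtimes\Omega_0$ acts affinely on the convex set
$C$, so it fixes a point $v\in C$, the barycentre of an orbit. By
Lemma~\ref{chamber}(ii) and Assumption~\ref{good}(b),
\[
|N_{\rm tor}|\cdot|R_\sigma|\ \le\ |\Omega_v|\ =\ |R_{\sigma_v}|\ \le\ |R_\sigma| .
\]
Thus $N$ is torsion-free. Since stabilizers are finite, it acts freely.
\end{proof}

\section{The Morita equivalence}

\subsection{The bimodule}

\begin{lemm}\label{full}
Let $u$ and $u'$ be $\eta$-families for $\Omega$ over $C$. Suppose that for each
$v\in C$ the operators $u(g,v)$, $g\in\Omega_v$, are linearly independent, and
likewise for $u'$. Then $\cF_\Omega(C;u)$ and $\cF_\Omega(C;u')$ are Morita
equivalent.
\end{lemm}

\begin{proof}
Under pointwise composition, $E=\cF_\Omega(C;u,u')$ is a Hilbert bimodule over
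the two algebras, with inner products $f_1^\ast f_2$ and $f_1f_2^\ast$. By
symmetry it suffices to show that the closed ideal spanned by $E^\ast E$ is all
of $A=\cF_\Omega(C;u)$.

If it is not, some pure state of $A$ vanishes on it. Restriction embeds $A$ in
$\cC_0(D,\mathfrak K(\cH))$, where $D=C$ if $F$ is archimedean, and otherwise
$D\subset C$ is a compact set meeting every $\Omega$-orbit. Pure states extend
to pure states \cite[\S2.10]{Dix}, so ours has the form
$a\mapsto\langle h,a(v)h\rangle$ with $v\in C$ and $0\ne h\in\cH$. Hence
$f(v)h=0$ for all $f\in E$.

By hypothesis, $\cH$ and $\cH'$ are faithful representations of the same twisted
group algebra of the finite group $\Omega_v$. So $\cH'$ contains every
irreducible representation of that algebra. Project $\cH$ onto an irreducible
subspace not orthogonal to $h$, and embed that subspace in $\cH'$. This gives a
finite-rank $\Omega_v$-map $t\colon\cH\to\cH'$ with $th\neq0$. Take
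$\varphi\in\cC_c(C)$ equal to $1$ at $v$ and to $0$ on the rest of the orbit of
$v$, and form the locally finite sum
\begin{equation}\label{average}
f(x)=\sum_{g\in\Omega}\varphi(gx)\,u'(g,x)^{-1}\,t\,u(g,x).
\end{equation}
Since $u$ and $u'$ have the same multiplier, $f$ lies in $E$. But
$f(v)h=|\Omega_v|\,th\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{crossed}
Let $\Lambda$ be a normal subgroup of finite index in $\Omega$ which acts freely
on $C$. Suppose that the restriction of $\eta$ to $\Omega$ comes from
$\Gamma=\Omega/\Lambda$. Then
\[
C^\ast_r(G;\Theta)\ \Mor\ \cC_0(C/\Lambda)\rtimes_\eta\Gamma .
\]
\end{prop}

\begin{proof}
Let $\cH'$ be the twisted group algebra with orthonormal basis
$(e_a)_{a\in\Gamma}$ and product given by $e_{ab}=\eta(a,b)e_ae_b$. Let
$u'(g,v)$ be left multiplication by $e_{g\Lambda}$. This is an $\eta$-family. As
$\Lambda$ acts freely, each $\Omega_v$ injects into $\Gamma$, so the $u'(g,v)$,
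$g\in\Omega_v$, are linearly independent. Theorem~\ref{planch} and Lemmas
\ref{chamber} and~\ref{full} give
\[
C^\ast_r(G;\Theta)\ \simeq\ \cF_\Omega(C;u)\ \Mor\ \cF_\Omega(C;u')
=\cC_0\bigl(C/\Lambda,\operatorname{End}\cH'\bigr)^\Gamma .
\]
The last algebra is the crossed product in its regular representation (compare
\cite[Proposition~4.3]{Rie}). Indeed, let $\delta_a$ act by right multiplication
by $e_a^{-1}$, and let $\phi\in\cC_0(C/\Lambda)$ act at the point $y$ by
$e_b\mapsto\phi(b^{-1}y)e_b$. This defines a $\ast$-homomorphism which sends
$\sum\phi_a\delta_a$ to an equivariant matrix-valued function with first row
$(\phi_a)_{a\in\Gamma}$. It is bijective, because an equivariant function is
determined by its first row.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(i) Rescale the operators as in Definition~\ref{descend}. For $w'\in W'_\sigma$
and $r\in R_\sigma$, the operator $u(w'r,0)$ is proportional to $\cA(r,\sigma)$.
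Multiplying each $u(g,\cdot)$ by a constant which depends only on the linear
part of $g$, we make the two equal. The multiplier $\eta$ still depends only on
linear parts, and \eqref{cocycle} at $v=0$ shows that
$\eta(g,h)=\eta_\sigma(q(g),q(h))$. By Lemma~\ref{free},
Proposition~\ref{crossed} applies with $\Lambda=N$, and gives \eqref{formula}.

(ii) Choose the operators so that $\eta$ comes from $\cW/L_0$, and apply
Proposition~\ref{crossed} to the group of translations $\Lambda=\Omega\cap L_0$.
Put $Y=C/\Lambda$ and $S=N/\Lambda$. Then $\Omega/\Lambda=S\rtimes R_\sigma$,
and by Lemma~\ref{free} the finite abelian group $S$ acts freely on $Y$ with
quotient $\cO/W'_\sigma$.\qed

\begin{rema}[Real groups]
If $F$ is archimedean, take $\sigma$ trivial on the split component of $M$. Then
$\cW=W_\sigma$ and all walls pass through $0$, so $\cW'=W'_\sigma$ and
$\Omega\simeq R_\sigma$. Assumption~\ref{good} follows from Lemma~\ref{chamber},
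and \eqref{formula} holds for every block.
\end{rema}

\begin{rema}[Arbitrary blocks]
Proposition~\ref{crossed} with $\Lambda=\Omega\cap L_0$ needs neither
assumption. It shows that every block is Morita equivalent to a twisted crossed
product of a commutative algebra by a finite group, as Clare and Crisp proved
in \cite{CC}.
\end{rema}

\part{Descent of the intertwining operators}\label{two}

In this part $F$ is $p$-adic.

\section{Symplectic, orthogonal and unitary groups}

We prove the remaining case of Theorem~\ref{scope}(i). Here
\[
M=\mathrm{GL}(U_1)\times\dots\times\mathrm{GL}(U_r)\times M',\qquad
\sigma=\rho_1\otimes\dots\otimes\rho_r\otimes\rho',
\]
where the $U_i$ are totally isotropic subspaces of the standard representation
and $M'$ has compact centre. (A split factor $\mathrm{SO}(2)$ is counted as
$\mathrm{GL}(1)$.) Thus $L=\bigoplus_i\Z\ell_i$, where $\ell_i$ twists only
$\rho_i$. The normalizer of $M$ permutes the $U_i$ and their duals, so
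$W_\sigma$ permutes the vectors $\pm\ell_i$.

For $\ell\in L$, let $\mathcal T_\ell$ be the circle of unitary isomorphisms
$\sigma\to\sigma_\ell$. Its elements commute with $\sigma(M\cap K)$. Therefore
$w\cdot T=T_wTT_w^{-1}$ defines an action of $W_\sigma$, which carries
$\mathcal T_\ell$ to $\mathcal T_{w\ell}$. It suffices to find a
$W_\sigma$-equivariant homomorphism $\ell\mapsto t(\ell)\in\mathcal T_\ell$.
For then we may take $n_g=n_w$ and $T_g=t(\ell)T_w$ when $g=(\ell,w)$. With
$h=(\ell',w')$ we get $T_gT_h=t(\ell+w\ell')T_wT_{w'}$, and so
$\eta(g,h)=\eta(w,w')$.

Fix $i$, pick $t(\ell_i)\in\mathcal T_{\ell_i}$, and put
$t(-\ell_i)=t(\ell_i)^{-1}$. These operators act on the $i$-th tensor factor
only.
\begin{itemize}
\item If $w\ell_i=\ell_i$, then $n_w$ preserves $U_i$. Let $x$ be its
restriction to $U_i$. By Schur's lemma, $T_w$ is the tensor product of
$\rho_i(x)$ with an operator on the other factors. Since $n_w\in K$, the element
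$x$ lies in a compact subgroup, and unramified characters are trivial on it.
Hence $w\cdot t(\ell_i)=t(\ell_i)$.
\item If $w\ell_i=-\ell_i$, then $w\cdot t(\ell_i)=c\,t(-\ell_i)$ for a scalar
$c$, which is independent of $w$ by the previous point. Multiplying $t(\ell_i)$
by $c^{-1/2}$, we get $c=1$.
\end{itemize}
Thus $t$ is equivariant for the stabilizer of $\{\pm\ell_i\}$. Do this for one
pair $\{\pm\ell_i\}$ in each $W_\sigma$-orbit, and transport the result by
$W_\sigma$. The operators $t(\ell_1),\dots,t(\ell_r)$ act on different tensor
factors, so they commute and define the required homomorphism.\qed

\section{A good fixed point without descent}

We prove Theorem~\ref{scope}(ii). The example rests on the fact that self-twists
of a representation of a quaternion algebra can be implemented by anticommuting
operators. This is the multiplicity-two phenomenon of Labesse and Langlands
\cite{LL}.

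\subsection{The block}
Let $F=\mathbb Q_3$, and let $\mathbb D$ be the quaternion division algebra over
$F$. The group $\mathbb D^\times/(1+\mathfrak p_{\mathbb D})$ is the semidirect
product $\langle\zeta\rangle\rtimes\langle\Pi\rangle$, where $\zeta$ has order
$8$, $\Pi$ is a uniformizer and $\Pi\zeta\Pi^{-1}=\zeta^3$. We have
$\Nrd\zeta=-1$. Consider the anticommuting involutions
\[
\mathsf a=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf b=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and define an irreducible unitary representation $\rho$ of $\mathbb D^\times$ by
$\rho(\zeta)=i\mathsf a$ and $\rho(\Pi)=\mathsf b$. Let $\varepsilon$ be the
quadratic character of $F^\times$ with $\varepsilon(-1)=-1$ and
$\varepsilon(\Nrd\Pi)=1$. Checking on $\zeta$ and $\Pi$, we find
\begin{equation}\label{twists}
\mathsf a\,\rho(d)\,\mathsf a=(-1)^{\val\Nrd d}\rho(d),\qquad
\mathsf b\,\rho(d)\,\mathsf b=\varepsilon(\Nrd d)\,\rho(d).
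\end{equation}
Take
\[
G=\{(g,d)\in\mathrm{GL}(2,F)\times\mathbb D^\times:\det g=\Nrd d\}.
\]
Let $M$ be the Levi subgroup in which $g=\operatorname{diag}(a,b)$, and put
$\sigma(a,b,d)=\varepsilon(a)\rho(d)$. As $M$ is compact modulo its centre,
$\sigma$ is in the discrete series. Identify $V$ with $\R^2$ by
\[
\chi_{(x,y)}(a,b,d)=\exp\bigl(i\pi\,[\,x\val(a/b)+y\val(ab)\,]\bigr).
\]
A self-twist of $\sigma$ is trivial on the central elements $(3,3^{-1},1)$ and
$(3,3,3)$, so $L\subset\Z^2$. Conversely, for $(x,y)\in\Z^2$ the matrix
$\mathsf a^{x+y}$ is an isomorphism $\sigma\to\sigma_{(x,y)}$, by
\eqref{twists}. Hence $L=\Z^2$.

The group $N_G(M)/M$ has order two. Its generator is represented by
$n=\bigl(\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr),1\bigr)$, and
acts on $V$ by $(x,y)\mapsto(-x,y)$. We have
${}^n\sigma=\sigma\otimes(\varepsilon\circ\Nrd)$, so $\mathsf b$ is an
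isomorphism ${}^n\sigma\to\sigma$. Thus Assumption~\ref{fixed} holds.

\subsection{The $R$-groups}
The only nontrivial elements of $\cW$ with fixed points are the reflections
$s_k(x,y)=(k-x,y)$, $k\in\Z$. They commute with the translation $\theta$ by
$(0,1)$. Choose $n_{s_k}=n$, $T_{s_k}=\mathsf a^k\mathsf b$, $n_\theta=1$ and
$T_\theta=\mathsf a$. Since $T_{s_k}$ and $T_\theta$ anticommute,
\eqref{product} gives
\begin{equation}\label{sign}
u(s_k,\theta v)=-\,u(\theta,v)\,u(s_k,v)\,u(\theta,v)^{-1}
\qquad\text{whenever }s_kv=v .
\end{equation}
So $u(s_k,\cdot)$ is not a constant scalar on the fixed line of $s_k$, and by
\S\ref{walls} there are no walls. Therefore $W'_\tau=1$ and
$R_\tau=W_\tau\subset R_\sigma=\Z/2\Z$ for all $\tau$, and
Assumption~\ref{good} holds. Every $2$-cocycle of $\Z/2\Z$ with values in the
circle splits. So \eqref{formula} would be a Morita equivalence between
\[
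A=\cF_\cW(V;u)\qquad\text{and}\qquad B=\cC(\R^2/\Z^2)\rtimes\Z/2\Z ,
\]
and these algebras would have homeomorphic spectra.

\subsection{The spectra}
Continuous functions on the cylinder $V/\cW=[0,\frac12]\times\R/\Z$ are central
multipliers of $A$ and of $B$. So both spectra map continuously onto that
cylinder. By \eqref{average}, the fibre of $A$ at $v$ is the algebra of compact
operators which commute with $\cW_v$. Hence the spectrum of $A$ has one point
above each interior point of the cylinder. It has two above each boundary point,
given by the two eigenspaces of $u(s_k,v)$. These two cannot be separated, since
an element of $A$ which is nonzero at $v$ is nonzero at all nearby interior
points. The same holds for $B$. In each spectrum, then, the part above the
boundary is the set of points which cannot be separated from some other point,
and a homeomorphism must preserve it.

For $B$, this set is the spectrum of
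$\cC(\{0,\frac12\}\times\R/\Z)\otimes C^\ast(\Z/2\Z)$. It has four connected
components.

For $A$, the operator $u(s_k,v)$ has two constant eigenvalues $\pm c_k$ along
the line $x=k/2$. Its spectral projections are strongly continuous in $v$, so
the $c_k$-eigenspaces define a continuous path in the spectrum. By \eqref{sign},
the representation on the $c_k$-eigenspace at $\theta v$ is equivalent to that
on the $(-c_k)$-eigenspace at $v$. So this one path passes through every point
above its boundary circle, and the set has only two connected components.

The spectra are not homeomorphic, and \eqref{formula} fails for this
block.\qed

\end{document}
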